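\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\GIS}{\mathrm{GIS}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\DRP}{\mathrm{DRP}_{\mathrm{internal},\,\mathrm{GIS}}}
\newcommand{\PFAic}{\mathrm{PFA}^{+\omega_1}_{H^V_{\omega_2}\notin\mathrm{IC}}}
\newcommand{\Add}{\mathrm{Add}(\omega)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dQ}{\dot{\mathbb{Q}}}
\newcommand{\dR}{\dot{\mathbb{R}}}
\newcommand{\cN}{\mathcal{N}}

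\begin{document}
\title[Forcing axioms, guessing models, and internal reflection]{Forcing axioms, guessing models, and internal reflection: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cox's theorem that a fragment of $\mathrm{PFA}^{+\omega_1}$ implies diagonal internal reflection to guessing models, and yet survives, together with PFA, a forcing that destroys reflection to internally club sets. The guessing models come from a single poset of finite conditions, whose properness replaces the approximation and specialization theorems used before. We also prove Cox's general Forcing Axiom Preservation Theorem without lifting any embedding.
\end{abstract}

\maketitle

\section{Introduction}

Foreman-Todorcevic~\cite{FT} sorted the sets $W$ with $|W|=\omega_1\subset W$ by how many of their own countable subsets they contain. Such a $W$ is \textbf{internally club} ($W\in\IC$) if $W\cap[W]^\omega$ contains a club in $[W]^\omega$, and \textbf{internally stationary} ($W\in\IS$) if $W\cap[W]^\omega$ is stationary. Each class has its stationary reflection principle, and Krueger~\cite{Krueger} showed that the two principles differ. Fuchino-Usuba~\cite{FU} found an intermediate one, equivalent to a form of Strong Chang's Conjecture:
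\begin{equation}\label{eq_chain}
\RP_{\IC}\implies\RP_{\mathrm{internal}}\implies\RP_{\IS}.
\end{equation}
(Section \ref{sec_prelim} has the definitions.) The headline result of Cox~\cite{Cox} is that the converse of the first implication fails in a strong way. Let $\Lambda$ be the class of proper posets forcing $H^V_{\omega_2}\notin\IC$, and write $\PFAic$ for the forcing axiom $\FA^{+\omega_1}(\Lambda)$. The result has two halves.

\begin{theorem}[Cox~\cite{Cox}, Theorem 10]\label{thm_reflect}
If $\PFAic$ holds, then so does $\DRP$.
\end{theorem}

\begin{theorem}[Cox~\cite{Cox}, Theorem 11]\label{thm_kill}
Some ${<}\omega_2$ strategically closed poset forces $\neg\RP_{\IC}$ and preserves each of the axioms $\PFAic$ and $\mathrm{PFA}$.
\end{theorem}

Since $\mathrm{PFA}^{+\omega_1}$ can be forced from a supercompact cardinal (see \cite{FMS}), these yield:

\begin{corollary}[Cox~\cite{Cox}, Corollary 12]
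Relative to a supercompact cardinal, the theory $\mathrm{PFA}+\DRP+\neg\RP_{\IC}$ is consistent. So the first implication in \eqref{eq_chain} has no converse.
\end{corollary}

Cox deduces Theorem \ref{thm_kill} from the following general theorem, which is the main tool of his paper and has since been applied elsewhere (e.g.\ by Sakai-Switzer~\cite{SS}). A class $\Gamma$ is \textbf{closed under restrictions} if the cone below any condition of a poset in $\Gamma$ is again in $\Gamma$.

\begin{theorem}[Forcing Axiom Preservation Theorem; Cox~\cite{Cox}, Theorem 20]\label{thm_preserve}
Suppose $\FA^{+\mu}(\Gamma)$ holds, where $\mu\le\omega_1$ is a cardinal and $\Gamma$ is closed under restrictions. Let $\bP$ be a poset, and let $\dot\Delta$ name a definable class of posets in $V^{\bP}$.\footnote{As is implicit in \cite{Cox}, $\dot\Delta$ is forced to be nonempty, so that each of its members has a name which the trivial condition forces into $\dot\Delta$. Cox also assumes that $\dot\Delta$ is closed under restrictions, which we will not need.} Suppose that for each name $\dQ$ for a member of $\dot\Delta$, and each sequence $\langle\dot S_i:i<\mu\rangle$ of $\bP*\dQ$-names for stationary subsets of $\omega_1$, there is an $\dR$ such that $\bB:=\bP*\dQ*\dR$ has these properties:
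\begin{enumerate}
\item\label{it_Gamma} $\bB\in\Gamma$.
\item\label{it_stat} Each $\dot S_i$ is still stationary after forcing with $\dR$.
\item\label{it_j} Let $\chi>|\bB|$ be regular, and let $j:V\to V'$ be any generic elementary embedding with critical point $\omega_2^V$ such that $H^V_\chi$ is in the transitivized wellfounded part of $V'$, and $j[H^V_\chi]$ belongs to $V'$ and has size $\omega_1$ there. Let $G_0*G_1*G_2\in V'$ be $\bB$-generic over $H^V_\chi$, with every $(\dot S_i)_{G_0*G_1}$ stationary in $V'$. Then, in $V'$, the set $j[G_0]$ has a lower bound in $j(\bP)$.
\end{enumerate}
Then $\bP$ forces $\FA^{+\mu}(\dot\Delta)$.
\end{theorem}

We prove all three theorems, assuming only textbook facts about stationary sets, proper forcing and (for Theorem \ref{thm_preserve} alone) generic ultrapowers.

The chief simplification concerns Theorem \ref{thm_reflect}. The proof in \cite{Cox} relies on Neeman's decorated side conditions~\cite{Neeman1}, Mitchell's theorem that strong properness gives the approximation property~\cite{Mitchell}, a theorem of Gitik~\cite{Gitik} and Velickovic~\cite{Vel}, and the Viale-Weiss construction of guessing models~\cite{VW}. Even in its most economical form (\cite{VW}, Section 4; see also \cite{Viale}), that construction has three stages. One proves that a collapse has the approximation property, removes the branches of a tree by means of a Baumgartner function, and specializes the remainder using the c.c.c.\ theorem of Baumgartner-Malitz-Reinhardt~\cite{BMR}. We instead add a chain of countable models and, at the same time, color those subsets of each model that the model fails to guess. One amalgamation argument (Lemma \ref{lem_generic}) then does the work of all three stages, and the chain need not be continuous. In place of the Gitik-Velickovic theorem we need only an elementary fact about Cohen forcing, which we prove.

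The ingredients of our poset have a history. Finite $\in$-chains of models are due to Todorcevic~\cite{Tod}, and finite specializing functions to \cite{BMR}; an ultrafilter is familiar from the usual proof that the latter poset is c.c.c. Neeman~\cite{Neeman2} and Mohammadpour~\cite{Moh} combined the two kinds of conditions for trees of height $\omega_2$, and the lemma on unguessed functions in Section 2.3 of \cite{Moh} is the closest relative we know of the main step in Lemma \ref{lem_generic}. The idea of getting guessing from a specializing function and Fodor's lemma is from \cite{VW}.

The proof of Theorem \ref{thm_preserve} in \cite{Cox}, which Goodman~\cite{Goodman} follows in his generalization, characterizes forcing axioms by generic embeddings, forces over a possibly illfounded model, lifts an embedding, and shows that $\bP$ is distributive. None of these steps is necessary. The classical lower bound argument (as in \cite{Beaudoin}, \cite{Larson}, \cite{KY}) already covers the general case, once \L o\'s's theorem has translated hypothesis \eqref{it_j} into $V$. Our proof of Theorem \ref{thm_kill} uses that argument directly. It keeps Krueger's poset, as Cox does, with a small change that removes the need for $2^{\omega_1}=\omega_2$.

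Section \ref{sec_prelim} contains definitions and two known lemmas, with proofs. Section \ref{sec_poset} introduces the poset. Section \ref{sec_preserve} proves Theorem \ref{thm_preserve}, and Section \ref{sec_separate} proves Theorems \ref{thm_reflect} and \ref{thm_kill}.

\section{Preliminaries}\label{sec_prelim}

We write $[X]^\omega$ for the set of countable subsets of $X$. Unless we say otherwise, $\chi$ is a regular cardinal much larger than the objects under discussion, and elementary submodels of $H_\chi$ are assumed to contain those objects.

\subsection{Guessing models and reflection principles}

A model $W$ of $\mathrm{ZF}^-$ with $|W|=\omega_1\subset W$ is \textbf{guessing} if its transitive collapse $X$ has the following property: whenever $d\subseteq a\in X$, and $d\cap z\in X$ for all $z\in X$ that are countable in $X$, then $d\in X$. The class of guessing members of $\IS$ is denoted $\GIS$.

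Each of the following principles is asserted for all regular $\theta\ge\omega_2$.
\begin{itemize}
\item $\RP_{\IC}$: for every stationary $S\subseteq[H_\theta]^\omega$ there is a $W\in\IC$ such that $S\cap[W]^\omega$ is stationary in $[W]^\omega$. The principle $\RP_{\IS}$ is analogous, and $\RP_{\mathrm{internal}}$ strengthens $\RP_{\IS}$ by asking that $S\cap W\cap[W]^\omega$ be stationary.
\item $\DRP$: stationarily many $W\in\wp_{\omega_2}(H_{(2^\theta)^+})$ are such that $W\cap H_\theta\in\GIS$ and, for every stationary $S\subseteq[H_\theta]^\omega$ with $S\in W$, the set $S\cap W\cap[W\cap H_\theta]^\omega$ is stationary in $[W\cap H_\theta]^\omega$.
\end{itemize}

\subsection{Forcing axioms and generic pairs}

If $g$ is a set of conditions and $\dot S$ names a subset of $\omega_1$, let $\dot S_g:=\{\xi<\omega_1:\exists p\in g\ \ p\Vdash\xi\in\dot S\}$. The axiom $\FA^{+\mu}(\Gamma)$ says that given a poset in $\Gamma$, $\omega_1$ many dense sets, and names $\dot S_i$ ($i<\mu$) for stationary subsets of $\omega_1$, some filter $g$ meets the dense sets and makes every $(\dot S_i)_g$ stationary. PFA is the case where $\mu=0$ and $\Gamma$ is the class of proper posets.

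Call $(W,g)$ a \textbf{generic pair} for $\bB$ if $\bB\in W\prec H_\chi$, $|W|=\omega_1\subset W$, and $g$ is a filter on $\bB\cap W$ meeting every dense subset of $\bB$ that lies in $W$. The pair is \textbf{correct} if $\dot S_g$ is stationary whenever $\dot S\in W$ names a stationary subset of $\omega_1$.

Given a generic pair, $\pi:W\to M$ always denotes the transitive collapse, and $\bar g:=\pi[g]$. Then $\bar g$ is $\pi(\bB)$-generic over $M$, the model $M[\bar g]$ has the true $\omega_1$, and $\dot S_g$ is the value of $\pi(\dot S)$ under $\bar g$. Since $W\cap H_{\omega_2}$ is transitive, $\pi$ is the identity on it.

\begin{observation}\label{obs_correct}
If $(W,g)$ is correct and $X$ has size $\omega_1$ in $M[\bar g]$, then every subset of $[X]^\omega$ that is stationary in $M[\bar g]$ is stationary in $V$.
\end{observation}
\begin{proof}
A continuous increasing $\omega_1$-sequence of countable sets with union $X$, chosen in $M[\bar g]$, reduces this to the same claim for subsets of $\omega_1$. Each stationary subset of $\omega_1$ in $M[\bar g]$ has a name in $M$ that every condition forces to be stationary, so correctness applies.
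\end{proof}

\begin{lemma}[Woodin~\cite{Woodin}, proof of Theorem 2.53]\label{lem_Woodin}
Assume $\FA^{+\mu}(\Gamma)$, with $\Gamma$ closed under restrictions. Let $p\in\bB\in\Gamma$, and let $\dot S_i$ ($i<\mu$) name stationary subsets of $\omega_1$. Then for stationarily many $W\in\wp_{\omega_2}(H_\chi)$ there is a generic pair $(W,g)$ with $p\in g$ and every $(\dot S_i)_g$ stationary. If $\mu=\omega_1$, the pairs can be taken to be correct.
\end{lemma}
\begin{proof}
Let $\mathfrak A$ be any Skolemized expansion of $(H_\chi,\in,\bB,p,\langle\dot S_i\rangle_{i<\mu})$ in a countable language, and take $Y\prec\mathfrak A$ with $|Y|=\omega_1\subset Y$. The axiom gives a filter $G\ni p$ on $\bB$ that meets each maximal antichain $A\in Y$, say in $p_A$, and makes every $(\dot S_i)_G$ stationary. If $\mu=\omega_1$, we ask the latter of all names in $Y$ for stationary subsets of $\omega_1$. Put
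\[
W:=\{f(p_A): f\in Y\text{ is a function whose domain is a maximal antichain }A\},\qquad g:=G\cap W.
\]
Passing to a common refinement, any finitely many members of $W$ can be represented over the same $A$, and Skolem functions can then be applied pointwise. Hence $Y\subseteq W\prec\mathfrak A$.

Let $D=f(p_A)$ be dense. In $Y$, refine $A$ to a maximal antichain $A'$ whose members below $a\in A$ lie in $f(a)$ whenever $f(a)$ is dense. Then $p_{A'}\in g\cap D$. Applying this to the set of conditions that extend two given members of $g$ or are incompatible with one of them, we see that $g$ is directed. So $(W,g)$ is a generic pair. For $\dot S\in W$ we have $\dot S_g=\dot S_G$, since $g$ decides each statement ``$\xi\in\dot S$''. Finally, if $\dot S=f(p_A)$ names a stationary set, mixing over $A$ gives a name $\dot T\in Y$ for a stationary set with $p_A\Vdash\dot T=\dot S$. Thus $\dot S_g=\dot T_G$, which is stationary if $\mu=\omega_1$.
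\end{proof}

In particular such a $\bB$ preserves stationary subsets of $\omega_1$, as observed in \cite{FMS}. For if $p$ forces $S$ to be nonstationary, take a generic pair with $S\in W$ and $p\in g$. Then $S$ is nonstationary in $M[\bar g]$, hence in $V$.

\subsection{Two facts about a Cohen real}

Part \eqref{it_new} below is a special case of a theorem of Abraham-Shelah~\cite{AS}, and the splitting argument is in the style of Baumgartner-Taylor~\cite{BT}. Part \eqref{it_approx} is folklore.

\begin{lemma}\label{lem_Cohen}
Let $c\in2^\omega$ be generic over $V$ for Cohen forcing $\Add$, and let $X\in V$.
\begin{enumerate}
\item\label{it_new} If $|X|\ge\omega_2$, then $[X]^\omega\setminus V$ is stationary in $V[c]$.
\item\label{it_approx} If $d\in V[c]$, $d\subseteq X$, and $d\cap z\in V$ for all $z\in([X]^\omega)^V$, then $d\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{it_new} we may assume $X=\omega_2$, because stationary sets lift to supersets. By the c.c.c., it is enough to find, for each $F:[\omega_2]^{<\omega}\to[\omega_2]^\omega$ in $V$, a countable $F$-closed set outside $V$.

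Work in $V$. Let $E$ be the stationary set of $F$-closed ordinals $\delta<\omega_2$ of cofinality $\omega$, and for $\delta\in E$ pick a countable $F$-closed cofinal $y_\delta\subseteq\delta$. We claim that every stationary $A\subseteq E$ is \emph{split} by some $\xi$, meaning that $\{\delta\in A:\xi\notin y_\delta\}$ and $\{\delta\in A:\xi\in y_\delta\}$ are both stationary. If not, let $Z$ be the set of $\xi$ for which the second set is stationary. By a diagonal intersection, $y_\delta=Z\cap\delta$ for all but nonstationarily many $\delta\in A$. Then $Z$ is unbounded in $\omega_2$ and its proper initial segments are countable, which is absurd.

Set $A_\emptyset:=E$. For $u\in2^{<\omega}$, let $\xi_u$ split $A_u$, and let $A_{u0}$ and $A_{u1}$ be the two pieces, in the order above. In $V[c]$, let $y$ be the $F$-closure of $\{\xi_{c\restriction n}:c(n)=1\}$. Suppose $c(n)=0$. For any finitely many of the generators of $y$, any large enough $m$, and any $\delta\in A_{c\restriction m}$, the $F$-closed set $y_\delta$ contains these generators and omits $\xi_{c\restriction n}$. So $\xi_{c\restriction n}\notin y$. Thus $c(n)=1$ iff $\xi_{c\restriction n}\in y$, which recovers $c$ recursively from $y$. Hence $y\notin V$.

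For \eqref{it_approx}, fix a name $\dot d$ for $d$. For each Cohen condition $r$ that leaves some statement ``$a\in\dot d$'' with $a\in X$ undecided, choose such an $a$. The chosen points form a countable set $z\in V$. Some $r\subset c$ decides $\dot d\cap z$, so no point was chosen for this $r$. Hence $r$ decides $\dot d\cap X$.
\end{proof}

\section{Coloring the unguessed sets}\label{sec_poset}

Fix an uncountable set $X$ and a regular $\lambda$ with $X\in H_\lambda$. In this section a \textbf{model} is a countable $N\prec H_\lambda$. A \textbf{node} is a pair $(N,t)$ such that $N$ is a model, $t\subseteq N\cap X$, and
\[
t\ne b\cap N\quad\text{for all }b\in N.
\]
We call $N$ the \textbf{level} of the node. Let $(N,t)<(N',t')$ mean that $N\in N'$ and $t=t'\cap N$. This relation is transitive, since $N\in N'$ implies $N\subseteq N'$.

\begin{definition}
A condition in $\bS(X)$ is a pair $p=(\cN_p,f_p)$, where
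\begin{itemize}
\item $\cN_p$ is a finite $\in$-chain of models;
\item $f_p$ maps a finite set of nodes, with levels in $\cN_p$, into $\omega$; and
\item $f_p(u)\ne f_p(v)$ whenever $u<v$ are in $\dom f_p$.
\end{itemize}
The order is reverse inclusion in both coordinates.
\end{definition}

Any node with level in $\cN_p$ can be added to $\dom f_p$, by giving it an unused color.

\begin{lemma}\label{lem_generic}
Let $K\prec H_\chi$ be countable, with $X,\lambda\in K$. Every condition whose chain contains $K\cap H_\lambda$ is $(K,\bS(X))$-generic.
\end{lemma}
\begin{proof}
The hypothesis passes to stronger conditions. So it suffices, given such a condition $p$ and an open dense $D\in K$, to find a $q\in D\cap K$ compatible with $p$. Extend $p$ into $D$, and then add finitely many nodes to arrange that
\begin{equation}\label{eq_closed}
\text{if $u<v\in\dom f_p$ and the level of the node $u$ is in $\cN_p$, then $u\in\dom f_p$.}
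\end{equation}
Let $p_0:=(\cN_p\cap K,\,f_p\cap K)$, a condition in $K$. Call a model \emph{high} if it is not in $\cN_{p_0}$, and a node \emph{high} if its level is. Every high model of $p$ includes $K\cap H_\lambda$. Let $n$ be the number of high nodes in $\dom f_p$.

For every finite $x\subseteq H_\lambda$ there is a $q_x\le p_0$ in $D$ that has exactly $n$ high nodes, and all of whose high models include $x$. Indeed $p$ is a witness when $x\in K$, and the rest follows by elementarity. Choose in $K$ such a family $\langle q_x\rangle$, enumerations $\langle(N^x_i,t^x_i):i<n\rangle$ of the high nodes of $q_x$, and an ultrafilter $U$ on $[H_\lambda]^{<\omega}$ containing $\{x:a\in x\}$ for every $a\in H_\lambda$. For $i<n$, form the limit
\[
b_i:=\big\{a\in X:\{x:a\in t^x_i\}\in U\big\}\in K\cap H_\lambda.
\]
By picking a point of disagreement in $K$ whenever there is one, we get a finite $Z\subseteq K\cap X$ such that for all $(N,t)\in\dom f_p$ and $i<n$,
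\begin{equation}\label{eq_Z}
t\cap Z=b_i\cap Z\implies t\cap K=b_i\cap K.
\end{equation}
Now $U$-almost every $x$ satisfies
\begin{equation}\label{eq_x}
Z\cup\{b_i:i<n\}\subseteq x\qquad\text{and}\qquad t^x_i\cap Z=b_i\cap Z\ \text{ for all }i<n.
\end{equation}
The parameters of \eqref{eq_x} are in $K$, so we can fix such an $x\in K$. Let $q:=q_x\in D\cap K$.

We claim that $(\cN_p\cup\cN_q,\,f_p\cup f_q)$ is a condition. The first coordinate is a chain, because $\cN_{p_0}\subseteq\cN_q\subseteq K\cap H_\lambda$. The second is a function, because $f_p\cap K\subseteq f_q\subseteq K$. It remains to show that no $u\in\dom f_q\setminus\dom f_p$ is comparable with any $v=(N,t)\in\dom f_p\setminus K$.

All predecessors of $u$ are in $K$, so $v\not<u$. Suppose $u<v$. By \eqref{eq_closed}, $u$ is high, say $u=(N^x_i,t^x_i)$, and then $t^x_i=t\cap N^x_i$. Since $Z\subseteq x\subseteq N^x_i$, \eqref{eq_x} gives $t\cap Z=b_i\cap Z$, and so $t\cap K=b_i\cap K$ by \eqref{eq_Z}. As $N^x_i\subseteq K$, it follows that $t^x_i=b_i\cap N^x_i$. But $b_i\in x\subseteq N^x_i$, so $u$ is not a node, a contradiction.
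\end{proof}

\begin{corollary}\label{cor_poset}
$\bS(X)$ is proper. If $G$ is generic for it, then in $V[G]$ the $\in$-chain $\cN_G:=\bigcup_{p\in G}\cN_p$ is stationary in $[H^V_\lambda]^\omega$, and $|H^V_\lambda|=\omega_1$. Moreover, $\bigcup_{p\in G}f_p$ colors every node of $V$ with level in $\cN_G$, and gives different colors to nodes $u<v$.
\end{corollary}
\begin{proof}
Any $p\in K$ can be extended by adding $K\cap H_\lambda$ to its chain. By Lemma \ref{lem_generic} the result is $K$-generic, so it forces $K\cap H_\lambda$ into every club of $[H^V_\lambda]^\omega$ that has a name in $K$. This gives properness and stationarity. The chain $\cN_G$ therefore covers $H^V_\lambda$, and $N\mapsto N\cap\omega_1$ is injective on it, so $|H^V_\lambda|=\omega_1$. The last sentence holds by density.
\end{proof}

\section{Preservation of forcing axioms via lower bounds}\label{sec_preserve}

For $g\subseteq\bP*\dQ*\dR$, let $g_{\bP}$ be the set of first coordinates of members of $g$.

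\begin{lemma}\label{lem_bound}
Let $\bP$ preserve stationary subsets of $\omega_1$, and let $\dot\Delta$ name a nonempty class of posets. Suppose that for each $p\in\bP$, each name $\dQ$ for a member of $\dot\Delta$, and all $\bP*\dQ$-names $\dot S_i$ ($i<\mu$) for stationary subsets of $\omega_1$, there are $\dR$ and $\chi$ such that stationarily many $W$ belong to a generic pair $(W,g)$ for $\bP*\dQ*\dR$ in which
\begin{enumerate}
\item[(a)] $p\in g_{\bP}$ and every $(\dot S_i)_g$ is stationary; and
\item[(b)] $g_{\bP}$ has a lower bound in $\bP$.
\end{enumerate}
Then $\bP$ forces $\FA^{+\mu}(\dot\Delta)$.
\end{lemma}
\begin{proof}
Fix $p$, $\dQ$, $\langle\dot S_i\rangle_{i<\mu}$, and $\bP$-names $\langle\dot D_\alpha\rangle_{\alpha<\omega_1}$ for dense subsets of $\dQ$. Take a pair $(W,g)$ as in the hypothesis with these objects in $W$, and let $p^*\le p$ be a lower bound of $g_{\bP}$. By density, it suffices to show that $p^*$ forces this instance of the axiom.

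Let $G\ni p^*$ be generic, so that $g_{\bP}\subseteq G$. Since $g$ is directed, $\{\dot q_G:(p',\dot q,\dot r)\in g\}$ generates a filter $h$ on $\dQ_G$. It meets $(\dot D_\alpha)_G$, because $g$ meets the dense set $\{(p',\dot q,\dot r):p'\Vdash\dot q\in\dot D_\alpha\}\in W$. If $(p',\dot q,\dot r)\in g$ forces $\xi\in\dot S_i$, then so does $(p',\dot q)$, and hence so does $\dot q_G\in h$ over $V[G]$. Thus $h$ interprets $\dot S_i$ as a superset of $(\dot S_i)_g$, which is still stationary in $V[G]$.
\end{proof}

Lemma \ref{lem_Woodin} will always supply (a), so only (b) needs attention.

\begin{proof}[Proof of Theorem \ref{thm_preserve}]
Given $p$, $\dQ$ and $\langle\dot S_i\rangle_{i<\mu}$, let $\bB=\bP*\dQ*\dR$ be as in the hypothesis. By the remark after Lemma \ref{lem_Woodin}, $\bB$ preserves stationary subsets of $\omega_1$, and hence so does $\bP$. By hypotheses \eqref{it_Gamma} and \eqref{it_stat} and Lemma \ref{lem_Woodin}, we can choose generic pairs $(W,g_W)$ satisfying (a) for a stationary set of $W\subseteq H_\chi$. By Lemma \ref{lem_bound}, it is enough to show that the set $E$ of those $W$ whose pair fails (b) is nonstationary.

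Otherwise, force with the stationary subsets of $E$, and let $j:V\to V'$ be the generic ultrapower. \L o\'s's theorem holds, and by normality the identity function represents $j[H^V_\chi]$ (see \cite{Foreman}). Let $g^*$ be represented by $W\mapsto g_W$. Then in $V'$, $(j[H^V_\chi],g^*)$ is a generic pair for $j(\bB)$ that satisfies (a) and fails (b).

In particular $j[H^V_\chi]$ has size $\omega_1$ in $V'$, and its intersection $j[\omega_2^V]$ with $j(\omega^V_2)$ is an ordinal below $j(\omega_2^V)$. So the critical point is $\omega_2^V$. The collapsing map of $j[H^V_\chi]$ is $j^{-1}$. Hence $H^V_\chi$ is in the wellfounded part of $V'$, and $G_0*G_1*G_2:=j^{-1}[g^*]\in V'$ is generic over $H^V_\chi$ and makes each $\dot S_i$ stationary in $V'$. By hypothesis \eqref{it_j}, $j[G_0]$ has a lower bound. But $j[G_0]$ is the set of first coordinates of $g^*$, which contradicts the failure of (b).
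\end{proof}

\section{Separation of the reflection principles}\label{sec_separate}

Both $\Lambda$ and the class of proper posets are closed under restrictions. We use freely that proper forcing preserves stationary subsets of $[X]^\omega$.

\subsection{Proof of Theorem \ref{thm_reflect}}

Fix a regular $\theta\ge\omega_2$, and let
\[
\bB:=\Add*\dot{\bS}(H^V_\theta),
\]
where the second factor is computed in the Cohen extension. By Corollary \ref{cor_poset}, $\bB$ is proper and forces $|H^V_\theta|=\omega_1$. By Lemma \ref{lem_Cohen}\eqref{it_new} and properness of the second factor, it forces $[H^V_{\omega_2}]^\omega\setminus V$ to be stationary. So $\bB\in\Lambda$, and by Lemma \ref{lem_Woodin} stationarily many $W$ belong to a correct pair $(W,g)$ for $\bB$. The sets $W\cap H_{(2^\theta)^+}$ then form a stationary set too, and we check that they witness $\DRP$.

Fix such a pair, and write $M[\bar g]=M[c][G]$. Let $X:=\pi(H_\theta)$, which is the transitive collapse of $W\cap H_\theta$.

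\textbf{Reflection.} Let $S\in W$ be stationary in $[H_\theta]^\omega$. Then $\pi(S)$ is stationary in $[X]^\omega$ in $M$, hence in $M[\bar g]$ by properness, and hence in $V$ by Observation \ref{obs_correct}. Each $y\in S\cap W$ is a subset of $W$, so $\pi(y)=\pi[y]$. The bijection $\pi^{-1}:X\to W\cap H_\theta$ thus shows that $S\cap W$ is a stationary subset of $[W\cap H_\theta]^\omega$. The case $S=[H_\theta]^\omega\subseteq H_\theta$ gives $W\cap H_\theta\in\IS$.

\textbf{Guessing.} Let $d\subseteq a\in X$, and suppose $d\cap z\in X$ for all $z\in X$ that are countable in $X$. These $z$ are exactly the members of $([X]^\omega)^M$. For $N\in\cN_G$, the set $N\cap X$ is countable in $M[c]$, so by the c.c.c.\ it is covered by such a $z$. Hence
\[
d\cap N=(d\cap z)\cap N\in M[c].
\]
Those pairs $(N,d\cap N)$ with $N\in\cN_G$ that are nodes of $M[c]$ are pairwise comparable, so they have distinct colors, and there are only countably many of them. For every other $N\in\cN_G$ there is a $b_N\in N$ with $d\cap N=b_N\cap N$.

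By Corollary \ref{cor_poset} and Observation \ref{obs_correct}, $\cN_G$ is stationary in $V$, as a set of countable subsets of the transitive set $\bigcup\cN_G\supseteq X$. By Fodor's lemma, $b_N$ takes the same value $b$ for stationarily many $N$. These $N$ cover both $b$ and $d$, so $d=b\in M[c]$. Lemma \ref{lem_Cohen}\eqref{it_approx}, applied over $M$, gives $d\in M$. Since $d\subseteq a\in X=(H_{\pi(\theta)})^M$, we conclude that $d\in X$.\qed

\subsection{Proof of Theorem \ref{thm_kill}}

Let $H:=H^V_{\omega_2}$. We use the poset of Krueger~\cite{Krueger}, except that the enumeration of $H$ is added generically. A condition in $\bP$ is a pair $(e,s)$, where $e:\alpha\to H$ for some $\alpha<\omega_2$ (the \textbf{length}), $s\subseteq\alpha$ consists of ordinals of cofinality $\omega$, and for all $\gamma\le\alpha$ of cofinality $\omega_1$,
\begin{equation}\label{eq_P}
e[\gamma]\in\IC\implies s\cap\gamma\text{ is nonstationary in }\gamma.
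\end{equation}
A condition $(e',s')$ extends $(e,s)$ if $e'\supseteq e$ and $s'\cap\alpha=s$.

We can always lengthen $e$ arbitrarily while leaving $s$ alone. The union of a chain of at most $\omega_1$ conditions can violate \eqref{eq_P} only at its own length, so $\bP$ is $\sigma$-closed. For strategic closure, let Player II at each of her turns take the union of the earlier moves, of length $\alpha$ say, and lengthen it by one step with $\alpha\notin s$. At a limit stage below $\omega_2$ these ordinals $\alpha$ form a club in the length of the union that avoids $s$, so she can move. Hence $\bP$ adds no $\omega_1$-sequences, and it changes neither $H_{\omega_2}$ nor $\IC\cap H_{\omega_2}$. The union of the generic filter is a pair $(e_G,S)$, where $e_G$ maps $\omega_2$ onto $H$.

Let $K\prec H_\chi$ be countable, $p\in\bP\cap K$, and $\delta:=\sup(K\cap\omega_2)$. The union of a $K$-generic descending $\omega$-sequence below $p$ has length $\delta$. Going one step further, we see that
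\begin{equation}\label{eq_choice}
\text{$p$ has a $(K,\bP)$-generic extension forcing $\delta\in S$, and another forcing $\delta\notin S$.}
\end{equation}
The first of these forces $S$ to meet every club with a name in $K$. So $S$ is stationary in $V^{\bP}$.

\subsubsection{Failure of $\RP_{\IC}$}
In $V^{\bP}$, the set
\[
T:=\{x\in[H]^\omega:x\prec(H,\in,e_G)\text{ and }\sup(x\cap\omega_2)\in S\}
\]
is stationary, since $S$ is. Suppose $W\in\IC$ and $T\cap[W]^\omega$ is stationary. Then $W$ is a directed union of members of $T$, so $W\prec(H,\in,e_G)$. Therefore $\gamma:=W\cap\omega_2$ is an ordinal and $W=e_G[\gamma]$. Each countable subset of $\gamma$ is covered by a countable element of $W$, so $\gamma$ has cofinality $\omega_1$. By \eqref{eq_P}, some club $C\subseteq\gamma$ avoids $S$. Then $\{x\in[W]^\omega:\sup(x\cap\gamma)\in C\}$ is a club avoiding $T$, a contradiction.

\subsubsection{Preservation of $\PFAic$}
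Assume this axiom in $V$. We apply Lemma \ref{lem_bound}. Let $\dQ$ name a member of $\Lambda$ as defined in $V^{\bP}$, and let $\dR$ name $\Add*\mathrm{Col}(\omega_1,H)$. If $|H|=\omega_1$ in $V^{\bP*\dQ}$, then $[H]^\omega\setminus H$ is stationary there, because $H\notin\IC$. Otherwise the Cohen real makes it stationary, by Lemma \ref{lem_Cohen}\eqref{it_new}. So the proper poset $\bB:=\bP*\dQ*\dR$ forces
\begin{equation}\label{eq_notIC}
|H|=\omega_1\text{ and }[H]^\omega\setminus H\text{ is stationary}.
\end{equation}
In particular $\bB\in\Lambda$, and Lemma \ref{lem_Woodin} gives correct pairs $(W,g)$ satisfying (a), for stationarily many $W$.

For such a pair, let $(e,s)$ be the union of $g_{\bP}$. By density, $e$ maps $\gamma:=W\cap\omega_2$ onto $W\cap H=\pi(H)$. By \eqref{eq_notIC} in $M[\bar g]$ and Observation \ref{obs_correct}, $\pi(H)\notin\IC$. So \eqref{eq_P} holds vacuously at $\gamma$, and $(e,s)$ is the lower bound required by (b).

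\subsubsection{Preservation of PFA}
This is the argument of Beaudoin~\cite{Beaudoin} and Magidor. Assume PFA, and let $\dQ$ name a proper poset. Let $\dR$ name the poset of countable closed bounded subsets of $\omega_2^V$ that avoid $S$, ordered by end-extension. It adds a club in $\omega_2^V$ avoiding $S$.

To see that $\bB:=\bP*\dQ*\dR$ is proper, let $K\prec H_\chi$ be countable, $(p,\dot q,\dot r)\in\bB\cap K$, and $\delta:=\sup(K\cap\omega_2)$. By \eqref{eq_choice} and properness of $\dQ$, some $(K,\bP*\dQ)$-generic condition below $(p,\dot q)$ forces $\delta\notin S$. Let $G$ be a generic filter containing it. Then $K[G]\cap\omega_2^V=K\cap\omega_2^V$, so the union of a $K[G]$-generic descending $\omega$-sequence below $\dot r_G$ is cofinal in $\delta$. Adding the point $\delta$ gives a $K[G]$-generic condition, as needed.

Lemma \ref{lem_Woodin}, with $\mu=0$, now gives generic pairs $(W,g)$ for $\bB$ satisfying (a), for stationarily many $W$. As before, the union $(e,s)$ of $g_{\bP}$ has length $\gamma=W\cap\omega_2=\pi(\omega_2)$. The third coordinate of $\bar g$ yields a club in $\gamma$ avoiding $s$. So \eqref{eq_P} holds at $\gamma$, which gives (b). By Lemma \ref{lem_bound}, $\bP$ forces PFA.\qed

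\section{Closing Remarks}

The models found in \cite{Cox} stay guessing in every outer model with the same $\omega_1$. This is more than Theorem \ref{thm_reflect} asserts, and our argument gives it only for outer models in which $\cN_G$ stays stationary. We have not treated the results of \cite{Cox} on internally approachable and internally unbounded sets, or those sharpening Krueger's separations of the classes themselves.

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, \emph{Forcing closed unbounded sets}, J. Symbolic Logic \textbf{48} (1983), 643--657.

\bibitem{BMR} J. Baumgartner, J. Malitz, and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{BT} J. Baumgartner and A. Taylor, \emph{Saturation properties of ideals in generic extensions. I}, Trans. Amer. Math. Soc. \textbf{270} (1982), 557--574.

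\bibitem{Beaudoin} R. Beaudoin, \emph{The proper forcing axiom and stationary set reflection}, Pacific J. Math. \textbf{149} (1991), 13--24.

\bibitem{Cox} S. Cox, \emph{Forcing axioms, approachability, and stationary set reflection}, arXiv:1807.06129.

\bibitem{Foreman} M. Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of set theory, Springer, 2010, 885--1147.

\bibitem{FMS} M. Foreman, M. Magidor, and S. Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{FT} M. Foreman and S. Todorcevic, \emph{A new L\"owenheim-Skolem theorem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1693--1715.

\bibitem{FU} S. Fuchino and T. Usuba, \emph{A reflection principle formulated in terms of games}, RIMS Kokyuroku \textbf{1895}, 37--47.

\bibitem{Gitik} M. Gitik, \emph{Nonsplitting subset of $\mathcal P_\kappa(\kappa^+)$}, J. Symbolic Logic \textbf{50} (1985), 881--894.

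\bibitem{Goodman} B. Goodman, \emph{$\Sigma_n$-correct forcing axioms}, arXiv:2405.09674.

\bibitem{KY} B. K\"onig and Y. Yoshinobu, \emph{Fragments of Martin's maximum in generic extensions}, MLQ Math. Log. Q. \textbf{50} (2004), 297--302.

\bibitem{Krueger} J. Krueger, \emph{Internal approachability and reflection}, J. Math. Log. \textbf{8} (2008), 23--39.

\bibitem{Larson} P. Larson, \emph{Separating stationary reflection principles}, J. Symbolic Logic \textbf{65} (2000), 247--258.

\bibitem{Mitchell} W. Mitchell, \emph{$I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 561--601.

\bibitem{Moh} R. Mohammadpour, \emph{Specialising trees with small approximations I}, arXiv:2101.01594.

\bibitem{Neeman1} I. Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J. Form. Log. \textbf{55} (2014), 265--298.

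\bibitem{Neeman2} I. Neeman, \emph{Two applications of finite side conditions at $\omega_2$}, Arch. Math. Logic \textbf{56} (2017).

\bibitem{SS} H. Sakai and C. B. Switzer, \emph{Separating subversion forcing axioms}, arXiv:2308.16276.

\bibitem{Tod} S. Todorcevic, \emph{A note on the proper forcing axiom}, Axiomatic set theory, Contemp. Math. \textbf{31}, Amer. Math. Soc., 1984, 209--218.

\bibitem{Vel} B. Velickovic, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992), 256--284.

\bibitem{Viale} M. Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic \textbf{163} (2012), 1660--1678.

\bibitem{VW} M. Viale and C. Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687.

\bibitem{Woodin} W. H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, 2nd ed., de Gruyter, 2010.

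\end{thebibliography}
\end{document}
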